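# Probabilistic intuition for Avoider–Enforcer games, and the separation conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a second moment criterion for Enforcer in biased Avoider–Enforcer games. For every monotone game with losing sets of bounded size, the bias at which Avoider can survive until the last round is of order $1/p_c$, where $p_c$ is the threshold for a random set to be losing. For arbitrary monotone games the same holds up to a logarithmic factor. We show that the lower threshold of the strict $H$-game is $\Theta(n^{1/m(H)})$ for every graph $H$ with at least two edges, and we find the order of the monotone threshold for all edge-transitive graphs, including cliques. Finally, we settle the separation conjecture of Hefetz, Krivelevich, Stojaković and Szabó. It is false in general, and it holds for $H$ exactly when $H$ has no two vertex-disjoint densest subgraphs.

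## 1. Introduction

An Avoider–Enforcer game has a board of $N\ge2$ elements and a nonempty family $\mathcal F$ of nonempty *losing sets*. Its *rank* is the largest size of a losing set. Avoider (she) and Enforcer (he) alternately claim free elements, Avoider first. She loses if she claims all elements of a losing set.

In the *strict* $(1:b)$ game the players claim exactly $1$ and exactly $b$ elements per move. In the *monotone* game they claim at least $1$ and at least $b$. If fewer than $b$ elements remain, Enforcer claims them all. Throughout,
$$q=b+1,\qquad \rho\in\{1,\dots,q\},\qquad \rho\equiv N \pmod q .$$
In the strict game, $\rho$ elements are free before Avoider's last move. Avoider *loses early* if she completes a losing set in a move before which more than $q$ elements were free. A move made with at most $q$ free elements is necessarily her last.

The *lower threshold* $f^-$ is the largest $b$ such that Enforcer wins the strict game for all biases up to $b$. The *upper threshold* $f^+$ is the largest $b$ for which he wins the strict game, and $f^{\rm mon}$ is the largest $b$ for which he wins the monotone game.

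In the *$H$-game* the board is $E(K_n)$ and the losing sets are the copies of a fixed graph $H$. We always assume that $H$ has at least two edges and no isolated vertices. Put
$$m(H)=\max_{J\subseteq H}\frac{e(J)}{v(J)},\qquad m^-(H)=\min_{e\in E(H)}m(H-e),\qquad m^+(H)=\max_{e\in E(H)}m(H-e).$$
A subgraph attaining $m(H)$ is *densest*.

### Previous results

Clemens, Ehrenmüller, Person and Tran [7] proved that for $b\ge200n\ln n$ Avoider can keep her graph acyclic until her last move. Their motivation was the conjecture from [11] that $f^-$ and $f^+$ have the same order in the planarity, colorability and minor games. Forcan [9] recently showed that $b\ge 6n$ suffices. Two general questions lie behind this work. For which biases can Avoider survive until the last round? When do $f^-$ and $f^+$ have the same order?

General criteria for Avoider were given by Hefetz, Krivelevich and Szabó [13] and, for small rank, by Bednarska-Bzdęga [4]. Ferber, Krivelevich and Naor [8] analysed games with disjoint losing sets. The following was known for $H$-games.

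- Hefetz, Krivelevich, Stojaković and Szabó [12] solved the case $H=P_3$ and showed that $f^{\rm mon}_{K_3}=\Theta(n^{3/2})$. They posed the **separation conjecture**: $f_H^-=o(f_H^+)$ for every connected $H$.
- Grzesik, Mikalački, Nagy, Naor, Patkós and Skerman [10] treated stars.
- Bednarska-Bzdęga, Ben-Eliezer, Gishboliner and Tran [5] proved $f_H^-=O(n^{1/m(H)})$ for all $H$, with a matching lower bound when $m(H)\le1$. They proved the separation conjecture for trees and unicyclic graphs.

To our knowledge, the order of $f^-_H$ was not known for any $H$ with $m(H)>1$, not even for $K_4$.

### New results

Let $p_c$ be the density at which a binomial random subset of the board contains a losing set with probability $1/2$.

**Theorem 1.**

(a) For every $r\ge2$ there is $C$ such that the following holds for all games of rank at most $r$.

- If $q\ge C/p_c$, Avoider can avoid losing early, under either set of rules.
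- If $q\le 1/(Cp_c)$, Enforcer can force an early loss in the monotone game. He can also do so in the strict game if $q$ has no prime factor at most $r$.

(b) For monotone games of arbitrary rank, the same holds with $C=O(\log N)$.

The first item of (a) follows from [4] and the Park–Pham theorem; Enforcer's side is the new part. The arithmetic condition is necessary: if a prime at most $r$ divides $q$, Avoider wins the strict game on any number of disjoint $r$-sets [8].

Nenadov [14] recently proved a lower bound of order $1/p_c$ for Waiter–Client games. There the opponent must choose from a set offered to her, whereas Avoider may play anywhere.

Part (a) comes from a criterion that also accounts for the last round. Given numbers $a_F\in[0,1]$ for $F\in\mathcal F$, put
$$\mu=\sum_F a_Fq^{-|F|},\qquad \Delta=\sum_{\{F,G\}:\ F\ne G,\ F\cap G\ne\emptyset}a_Fa_G\,q^{-|F\cup G|}.$$

**Theorem 2.** For every $r\ge2$ there is $C$ such that the following holds whenever the rank is at most $r$ and $\mu^2\ge C\Delta$.

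(a) If no losing set is a singleton and $\mu\ge C/q$, Enforcer wins the monotone game.

(b) If $q$ has no prime factor at most $r$ and $\mu\ge C\rho/q$, Enforcer wins the strict game.

(c) If $\mu\ge C$, Enforcer can force an early loss in the monotone game, and also in the strict game when $q$ has no prime factor at most $r$.

For $H$-games we remove the arithmetic condition.

**Theorem 3.** Let $H$ have $v$ vertices and $r$ edges. Put $s=\rho$ in the strict $H$-game and $s=1$ in the monotone $H$-game. There is $c=c(H)>0$ such that:

- Enforcer wins if $q\le cn^{1/m^+(H)}$ and $s\le c\,n^vq^{1-r}$.
- Avoider wins if $s\ge c^{-1}n^vq^{1-r}$.

**Corollary 4.** For every $H$:

(a) $f_H^-=\Theta(n^{1/m(H)})$.

(b) $f_H^{\rm mon}=\Omega(n^{1/m^+(H)})$, and $f^+_H=\Omega(n^{1/m^+(H)})$ along an infinite sequence of $n$.

(c) $f_H^{\rm mon}$ and $f_H^+$ are $O(n^{1/m^-(H)})$.

Parts (b) and (c) match for every edge-transitive graph. For example,
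$$f^-_{K_t}=\Theta\big(n^{2/(t-1)}\big),\qquad f^{\rm mon}_{K_t}=\Theta\big(n^{2t/((t+1)(t-2))}\big)\qquad(t\ge3).$$

**Theorem 5.** If $H$ has two vertex-disjoint densest subgraphs, then $f^-_H$, $f_H^+$ and $f_H^{\rm mon}$ are all $\Theta(n^{1/m(H)})$. Otherwise $f_H^-=o(f_H^+)$.

Two disjoint copies of $K_4$ joined by a path with three edges form a connected graph with $m(H)=3/2$. This graph is therefore a counterexample to the separation conjecture.

**Method.** Enforcer uses a potential that counts losing sets and penalises overlapping pairs, in the spirit of Beck [3]. The difficulty is that the elements he claims can make other elements worthless, and Avoider will then take those. Section 3 finds many small sets that he can give up without this happening. Section 4 turns them into a strategy. Section 5 corrects divisibility using cliques of constant size.

## 2. Preliminaries

The first lemma is essentially the criterion of [4].

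**Lemma 6.** Let $\mathcal F$ have rank at most $r$. Put $p=(1+b/r)^{-1}\le r/q$ and $\Phi_0=\sum_F p^{|F|}$. Under either set of rules, Avoider can play, one element per move, so that she completes no losing set while more than $rq\Phi_0$ elements are free.

*Proof.* Let $A$ be her set. Give each $F$ untouched by Enforcer the weight $p^{|F\setminus A|}$, and let $\Phi$ be the total weight. The degree of a free element is the total weight of the sets containing it.

Avoider takes an element of minimum degree $d$. This raises $\Phi$ by $bd/r$ and lowers no degree. Any $b$ elements claimed by Enforcer then destroy weight at least $bd/r$. So $\Phi\le\Phi_0$ before each of her moves. If she completes a set when $f$ elements are free, then $p\le d\le r\Phi_0/f$. Hence $f\le(r+b)\Phi_0\le rq\Phi_0$. ∎

A *threat* is a free element that would complete a losing set for Avoider. The next fact is standard (see [5]).

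**Lemma 7.** Suppose that at some point of the strict game there are at least $s\ge1$ threats, where $s\equiv\rho\pmod q$. Then Enforcer can make Avoider lose in a move before which at least $s$ elements are free.

*Proof.* He fixes $s$ threats and never claims them. While they are all free, the number of free elements at his turn is at least $s$ and is congruent to $s-1$ modulo $q$. So he has $b$ other elements available. ∎

We use four published results.

**(R1) Park–Pham [15].** There is an absolute constant $K$ such that if $\mathcal F$ has rank at most $r\ge2$, then there is a family $\mathcal C$ with $\sum_{S\in\mathcal C}(p_c/(K\log r))^{|S|}\le1/2$ such that every member of $\mathcal F$ contains a member of $\mathcal C$.

**(R2) Containers [1, 16].** For every $H$ there is $\eta>0$ such that, for large $k$, there is a family of $2^{o(k^2)}$ subsets of $E(K_k)$, each of size at least $\eta k^2$, such that every $H$-free subgraph of $K_k$ is disjoint from one of them. These sets are the complements of the containers.

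**(R3) Van der Corput [17, Theorems 5.9, 5.11, 5.13].** Fix $k\ge2$. If $g$ is smooth and real with $|g^{(k)}|\asymp\lambda$ on $[Q,2Q]$, then
$$\sum_{Q<j\le2Q}e^{2\pi i g(j)}=O\big(Q\lambda^{1/(2^k-2)}+Q^{1-4/2^k}\lambda^{-1/(2^k-2)}\big).$$

**(R4) [5].** For $c>0$ and rational $\beta\in(0,2]$ there is $c'>0$ such that, for infinitely many $n$, the number $\binom n2-1$ has a divisor in $[c'n^\beta,cn^\beta]$.

From now on $r\ge2$ and
$$\kappa=2r+2,\qquad \delta=\frac1{4r(r+1)},\qquad C_0=8r(r+1).$$

## 3. Removable pieces

**Lemma 8.** Consider a hypergraph on a set $R$ with positively weighted edges of size at most $r$, repetitions allowed. Let $d(x)$ be the weighted degree and let $D>0$. Suppose that all degrees are at least $D/\kappa$, and that at least $|R|/4$ vertices have degree less than $2D$. Then there are $\Omega_r(|R|)$ disjoint nonempty sets, called *pieces*, such that:

1. every piece has at most $r$ vertices, each of degree at most $4D$;
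2. if $S$ is any union of pieces and $y\notin S$, then the edges containing $y$ and disjoint from $S$ have total weight at least $\delta d(y)$.

*Proof.* Put $\varepsilon=2\delta$. Let $u(S)$ be the total weight of the edges meeting $S$. Let $\ell(y,S)$ be the fraction of $d(y)$ contributed by edges meeting $S$. Call $S$ *stable* if $\ell(y,S)\le1-\varepsilon$ for all $y\notin S$.

*Step 1: many disjoint stable sets.* Take $x$ with $d(x)<2D$ and start with $S=\{x\}$. While $|S|\le r$ and some $y\notin S$ has $\ell(y,S)>1-\varepsilon$, add $y$ to $S$. Such a $y$ has $d(y)\le u(S)/(1-\varepsilon)$, so
$$u(S\cup\{y\})\le u(S)+\varepsilon d(y)\le u(S)/(1-\varepsilon).$$
Thus, throughout,
$$u(S)\le(1-\varepsilon)^{-r}d(x)\le\frac{2r+2}{2r+1}\,d(x).$$

Suppose $S$ reaches size $r+1$. Since $\sum_{y\in S}d(y)\le r\,u(S)$, some $x'\in S$ has $d(x')\le\frac{2r}{2r+1}d(x)$. In that case restart from $\{x'\}$. All degrees are at least $D/\kappa$, so there are only $O_r(1)$ restarts. We end with a nonempty stable set $S_x$ satisfying $|S_x|\le r$ and $u(S_x)\le4D$.

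Draw an arc $y\to z$ when $\ell(y,\{z\})\ge1/(2r)$. Since $\sum_z\ell(y,\{z\})\le r$, out-degrees are at most $2r^2$. Each vertex added above sends an arc into the current set. Hence every vertex of $S_x$ has a directed path of length $O_r(1)$ to $x$. It follows that each vertex belongs to $S_x$ for only $O_r(1)$ choices of $x$. We can therefore greedily select $\Omega_r(|R|)$ disjoint sets among the $S_x$. Rename them $S_1,S_2,\dots$.

*Step 2: controlling unions.* We use sampling with alteration, as in the rounding of column-sparse packing programs [2, 6]. Put $\ell_{yi}=\ell(y,S_i)$ if $y\notin S_i$, and $\ell_{yi}=0$ otherwise. Then
$$\ell_{yi}\le1-\varepsilon,\qquad \sum_i\ell_{yi}\le r,\qquad\sum_y\ell_{yi}\le\frac{r\,u(S_i)}{D/\kappa}\le4r\kappa .$$

Sample each index independently with probability $\sigma=\varepsilon^2/(128r^2\kappa)$. For each $y$, order the indices so that $\ell_{yi}$ is nondecreasing. Let $Z_{yi}$ be the sum of $\ell_{yj}$ over the sampled $j$ preceding $i$ in this order. Then $\mathbb EZ_{yi}\le\sigma r\le\varepsilon/4$ and $\operatorname{Var}Z_{yi}\le\sigma r\ell_{yi}$. By Chebyshev's inequality,
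$$\Pr(Z_{yi}>\varepsilon/2\text{ for some }y)\le\sum_y\frac{16\sigma r\ell_{yi}}{\varepsilon^2}\le\frac12.$$

Keep $i$ if it is sampled and $Z_{yi}\le\varepsilon/2$ for all $y$. These two events are independent, so some outcome keeps at least a $\sigma/2$ fraction of the indices. The corresponding sets are the pieces.

For each $y$, consider the last kept index in the order of $y$. It shows that the sum of $\ell_{yi}$ over all kept $i$ is at most $(1-\varepsilon)+\varepsilon/2=1-\delta$. This gives property 2. ∎

## 4. Enforcer's strategy

Fix a subset $X$ of the board, a family $\mathcal F_0$ of losing sets in $X$ of size at most $r$, and an integer $s\ge1$. Enforcer aims to create $s$ threats.

A *scoring* assigns to each $A\subseteq X$:

- weights $w_A(F)>0$ for $F\in\mathcal F_0$, nondecreasing in $A$;
- penalties $P_A(\mathcal G)\ge0$ for $\mathcal G\subseteq\mathcal F_0$, nondecreasing in $\mathcal G$.

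A *state* is a tuple $(A,R,\mathcal G,D)$. Here $A,R\subseteq X$ are disjoint, $\mathcal G\subseteq\mathcal F_0$ consists of subsets of $A\cup R$, and $D>0$. During play, $A$ will consist of elements of Avoider and $R$ of free elements. We drop the subscript $A$ and put
$$W=\sum_{F\in\mathcal G}w(F),\qquad P=P(\mathcal G),\qquad d(x)=\sum_{x\in F\in\mathcal G}w(F)\quad(x\in R).$$
The potential is
$$\Psi=W-P+\sum_{x\in R}\Big(\min\{d(x),D\}-\frac D2\Big).$$
Since $\Psi\le(r+1)W$, the inequality $\Psi\ge\kappa$ implies $W\ge2$.

There are three operations on states.

**(O1)** *Drop* from $\mathcal G$ a subfamily of total weight $w$. The change in $\Psi$ is at least the decrease in $P$ minus $(r+1)w$.

**(O2)** *Delete* $x$ from $R$, dropping all sets that contain it. The change in $\Psi$ is at least $D/2-(r+1)d(x)$.

**(O3)** *Double* $D$. Each term of the last sum falls by at most $D/2$, and it rises by $D/2$ if $d(x)\ge2D$. So if at least three quarters of the elements of $R$ have $d(x)\ge 2D$, then $\Psi$ rises by at least $|R|D/4$.

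A state is *clean* if dropping any subfamily lowers $P$ by at most $r+1$ times the weight of that subfamily. It is *tidy* if

1. it is clean,
2. $d(x)\ge D/\kappa$ for all $x\in R$, and
3. at least $|R|/4$ elements of $R$ have $d(x)<2D$.

To *tidy* a state, repeatedly take the first of these conditions that fails. Drop a violating subfamily, delete a violating element, or double $D$, respectively. This process terminates and never lowers $\Psi$.

Call $x\in R$ *critical* if $F\setminus A=\{x\}$ for some $F\in\mathcal G$. A state is *open* if no member of $\mathcal G$ lies in $A$ and fewer than $s$ elements are critical. The operations preserve openness. During play, the state is open unless Avoider has lost or there are at least $s$ threats.

A scoring is *$(s,M)$-good* if it has the following properties.

**(G0)** $W-P>\kappa$ when $A=\emptyset$ and $\mathcal G=\mathcal F_0$.

**(G1)** Every clean open state with $W\ge2$ has $|R|\ge Mq$.

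**(G2)** In a tidy open state, let $x\in R$ be noncritical. Let $\mathcal G'\subseteq\mathcal G$ be a subfamily in which $x$ has degree at least $\delta d(x)$. Then adding $x$ to $A$ raises $W-P$, computed for $\mathcal G'$, by at least $MqD$.

**Proposition 9.** Let $M$ be large in terms of $r$. Suppose that an $(s,M)$-good scoring exists and that $q$ has no prime factor at most $r$. Then in the strict game Enforcer can force an early loss or a position with at least $s$ threats.

*Proof.* Start from $(\emptyset,X,\mathcal F_0,D)$, with $D$ so small that $\Psi\ge\kappa$. Call the free elements outside $R$ *dead*. Until he reaches his goal, Enforcer repeats the following cycle, starting each time from an open state with $\Psi\ge\kappa$.

*Preparation.* He tidies the state, so $|R|\ge Mq$ by (G1). Apply Lemma 8 to the sets $F\setminus A$, $F\in\mathcal G$. As $M$ is large, there are at least $2rq$ pieces, and so $2q$ pieces have a common size $j\le r$. He deletes $i$ of these pieces, where $q\le i<2q$. By (O2), this lowers $\Psi$ by at most
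$$2rq\cdot4(r+1)D=C_0qD.\tag{1}$$
More than $q$ elements remain in $R$.

Since $j$ is invertible modulo $q$, he can choose $i$ to give the number of dead elements any desired residue. The first preparation takes place before play begins, and he chooses residue $0$. Later preparations take place at his turn. He then chooses residue $b$ and claims $b$ dead elements. In both cases Avoider is to move and the number of dead elements is a multiple of $q$.

*Play.* Whenever Avoider takes a dead element, Enforcer takes $b$ dead elements. Eventually she takes some $x\in R$. If $x$ is critical, she loses early. Otherwise he moves $x$ from $R$ to $A$.

By Lemma 8 and (G2), this raises $W-P$ by at least $MqD$. The term of $x$ in $\Psi$, which is at most $D/2$, disappears, and no other degree falls. So $\Psi$ rises by at least $MqD-D/2\ge C_0qD$. This repays (1), and again $\Psi\ge\kappa$.

Each cycle shrinks $R$, so the cycles cannot continue forever. ∎

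## 5. Removing the arithmetic condition in $H$-games

For general $q$, pieces let Enforcer reach any residue up to an error smaller than $r$. He corrects this error using small cliques in which Avoider cannot afford to play often. In this section $r=e(H)$.

**Lemma 10.** For every $\varepsilon>0$ there are positive integers $k,T,h$ and a rule for choosing edges with the following property. Edges are removed from $K_k$ one at a time, each being either *taken* by Avoider or *deleted* according to the rule. Each taken edge is followed by $h$ deletions. In addition, at most $rT$ extra deletions occur at arbitrary times. Then, as long as the taken edges form an $H$-free graph, some edge remains and at most $\varepsilon T$ edges have been taken.

*Proof.* Take $\eta$ from (R2), put $h=\lceil4r/(\varepsilon\eta)\rceil$, and let $k$ be large. Put $T=\lfloor\eta k^2/(2r)\rfloor$. The number of taken edges is at most $1+k^2/(2h)\le\varepsilon T$.

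Let $\mathcal T$ be the family from (R2) and put $\lambda=1+1/h$. As in [13], give each member of $\mathcal T$ that contains no taken edge the weight $\lambda^{-z}$, where $z$ is its number of remaining edges. Let $\Phi$ be the total weight. The rule is to delete a remaining edge of minimum weighted degree.

Deleting an edge of degree $d$ raises $\Phi$ by $d/h\le\Phi/h$ and lowers no degree. Taking an edge lowers $\Phi$ by its degree. That degree is at least the degree, at the time of deletion, of every edge deleted since the previous taken edge. So taking an edge cancels the increase caused by the last $h$ of those deletions. Hence at all times
$$\Phi\le|\mathcal T|\,\lambda^{-\eta k^2+rT+h}<1 .$$
If no edge remained and the taken graph were $H$-free, some member of $\mathcal T$ would have weight $1$. ∎

**Proposition 11.** For every $H$ there are $\alpha>0$ and $M$ such that the following holds for large $n$ and every $q$. Suppose that $X\subseteq E(K_n)$ spans at most $\alpha n$ vertices and that an $(s,M)$-good scoring exists. Then in the strict $H$-game Enforcer can force a loss or a position with at least $s$ threats.

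*Proof.* Apply Lemma 10 with $\varepsilon=1/(8C_0)$. Take $M\ge T$ large enough for Proposition 9. By Turán's theorem, $K_{\lfloor n/2\rfloor}$ contains $\Omega_k(n^2)$ edge-disjoint copies of $K_k$. So, for small $\alpha$, we can fix $\lceil|X|/(qT)\rceil$ edge-disjoint copies $\Gamma_1,\Gamma_2,\dots$ of $K_k$ outside $X$. Initially all of them are *active*.

A free edge is now *dead* unless it lies in $R$ or is an undeleted edge of an active clique. Dead edges claimed by Avoider do not count as taken in Lemma 10. Put
$$Y=\sum_{\Gamma_i\text{ active}}\big(\varepsilon T-\text{number of edges taken in }\Gamma_i\big),\qquad \Psi'=\Psi-C_0qDY.$$
We will follow the process of Lemma 10 in each clique. So, until Avoider loses, every term of $Y$ is nonnegative and every required deletion is possible.

Start with $D$ so small that $\Psi'\ge\kappa$. Enforcer keeps $\Psi'\ge\kappa$, and hence $\Psi\ge\kappa$, at the start of each cycle. He follows the proof of Proposition 9 with three changes.

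*Doubling.* Just before doubling $D$, he deactivates all $\Gamma_i$ with $i>\lceil|R|/(qT)\rceil$. This does not lower $\Psi'$. At that moment the state is clean and open, so $|R|\ge Mq\ge qT$ by (G1). Hence $Y\le2\varepsilon|R|/q$. Doubling raises $C_0qDY$ by at most $2C_0\varepsilon|R|D=|R|D/4$, which is covered by (O3). So tidying never lowers $\Psi'$.

*Residues.* Suppose that, after tidying, the number of dead edges must increase by $t$ modulo $q$, where $0\le t<q$. Let $i=\lceil|R|/(qT)\rceil$. The clique $\Gamma_i$ is active because $|R|$ never increases. He deletes $q+\lfloor t/j\rfloor$ pieces of size $j$, and makes $(t\bmod j)<r$ extra deletions in $\Gamma_i$. This creates exactly $jq+t$ dead edges.

Each cycle lowers $|R|$ by at least $q$. So each clique is used in this way at most $T$ times and receives at most $rT$ extra deletions.

*Moves in a clique.* If Avoider takes an undeleted edge of an active clique, he deletes $h$ further edges of that clique and starts the next cycle. Her move lowers $Y$ by one, which repays (1).

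A move in $R$ repays (1) as before, and again the cycles cannot continue forever. ∎

## 6. The second moment criterion

Given $M\geq 1$, put
$$c_0=\frac{\delta}{4\kappa M},\qquad p=\frac{c_0}{q}.\tag{2}$$

**Lemma 12.** There is $C=C(r,M)$ such that if $\mu\ge Cs/q$ and $\mu^2\ge C\Delta$, then $\mathcal F_0=\{F:a_F>0\}$ has an $(s,M)$-good scoring.

*Proof.* Choose $t$ so that $t\sum_Fa_Fp^{|F|}=\kappa+2$. Then $t\le(\kappa+2)/(c_0^r\mu)$. For large $C$ this gives $t\le1/(sp)$ and $t^2\Delta\le1$. Define
$$w(F)=ta_Fp^{|F\setminus A|},\qquad \pi(F,G)=t^2a_Fa_G(\kappa p)^{|(F\cup G)\setminus A|}.$$
Let $P(\mathcal G)$ be the sum of $\pi(F,G)$ over unordered pairs of distinct intersecting members of $\mathcal G$. Since $\kappa p\le1/q$, initially $P\le t^2\Delta\le1$. This proves (G0).

In a clean state, each $F\in\mathcal G$ satisfies
$$\sum_{G}\pi(F,G)\le(r+1)w(F),\tag{3}$$
where $G$ runs over the other members of $\mathcal G$ meeting $F$. If $F$ and $G$ share an element $x\in R$, then $\pi(F,G)\ge w(F)w(G)/p$. Therefore, for $x\in F\setminus A$,
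$$d(x)\le w(F)+(r+1)p\le p^{|F\setminus A|-1}/s+(r+1)p.$$
Suppose also that the state is open and $W\ge2$. If $S\subseteq R$ meets every member of $\mathcal G$, then $2\le \sum_{x\in S}d(x)\le1+(r+2)p|S|$. So
$$|S|\ge Mq\quad\text{for every }S\subseteq R\text{ meeting all members of }\mathcal G.\tag{4}$$
Taking $S=R$ proves (G1).

Inequality (3) is inherited by any subfamily $\mathcal G'$. Let $d'$ be the degree of $x\in R$ in $\mathcal G'$. Adding $x$ to $A$ raises $W-P$, computed for $\mathcal G'$, by at least
$$\Big(\frac1p-1\Big)d'-\Big(\frac1{\kappa p}-1\Big)(r+1)d'\ge\frac{d'}{2p}.\tag{5}$$
If $d'\ge\delta D/\kappa$, this is at least $MqD$. This proves (G2). ∎

**Proof of Theorem 2.** For the strict game, combine Lemma 12, Proposition 9 and Lemma 7. Use $s=\rho$ for (b) and $s=\rho+q$ for (c).

For the monotone game, use the scoring of Lemma 12 and the initial state of Proposition 9. By (5), moving an element $x$ from $R$ to $A$ in a clean state does not lower $\Psi$, since the term lost is at most $d(x)$. Any state can be made clean by (O1) without lowering $\Psi$. So Enforcer can transfer any number of Avoider's elements from $R$ to $A$ at no cost. He does this after her first move.

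At each turn, unless she has lost or there are $s$ threats, he tidies the state and deletes $q$ pieces. He then claims all free elements outside $R$, of which there are at least $q$. Her next move must use $R$. If she does not lose, transferring its first element repays (1), exactly as in Proposition 9. Its other elements are then transferred at no cost. So he eventually forces a loss or $s$ threats.

Call a set of free elements a *cover* if it meets every losing set untouched by Enforcer. Until he reaches his goal, every cover just before a move of Avoider has more than $q$ elements. For her first move this follows from (4), after making the initial state clean. For later moves, apply (4) to the union of the cover and the at most $rq$ elements of the pieces just deleted. In particular, any loss during this stage is early.

For (a), take $s=1$. There is no threat initially, so the first threat is created by a move of Avoider. If this move does not lose, the elements it leaves free form a cover of the preceding position. There are more than $q$ of them, so Enforcer can claim everything except the threat, and he wins.

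For (c), take $s=2q$. Once there are $2q$ threats, either Avoider loses early or they are still free at Enforcer's turn. He then claims everything except $q+1$ threats, and she loses early. ∎

**Proof of Theorem 1(a).** For Avoider, take $\mathcal C$ from (R1). Its members are nonempty, and we may assume that each lies in a losing set. If $q\ge Kr^2\log r/p_c$, then Lemma 6 applies to $\mathcal C$ with $\Phi_0\le1/r$. So she does not lose early.

For Enforcer, condition the random set of density $p_c$ on containing a losing set, and select one such set. Let $\nu$ be the distribution of the selected set. For every $S$,
$$\nu(\{F:S\subseteq F\})\le2p_c^{|S|}.$$
Put $\theta=qp_c\le1$ and $a_F=\nu(F)q^{|F|}/(2\theta)$. Then $a_F\le1$ and $\mu=1/(2\theta)$. Moreover,
$$\frac{\Delta}{\mu^2}\le\sum_{F\cap G\ne\emptyset}\nu(F)\nu(G)q^{|F\cap G|}\le\sum_F\nu(F)\sum_{\emptyset\ne S\subseteq F}2\theta^{|S|}\le2^{r+1}\theta .$$
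So Theorem 2(c) applies when $\theta$ is small in terms of $r$. ∎

**Proof of Theorem 3.** Avoider's side follows from Lemma 6, because $rq\Phi_0\le r^{r+1}n^vq^{1-r}$ and at least $s$ edges are free before each of her moves.

For Enforcer, note that $2\le q\le cn^2$, so $n$ is large when $c$ is small. Take $\alpha$ and $M$ from Proposition 11. Choose disjoint vertex sets $V_1,\dots,V_v$ of size $n_0=\lfloor\alpha n/v\rfloor$. Let $\mathcal F_0$ consist of the $n_0^v$ copies of $H$ whose $i$th vertex lies in $V_i$ for each $i$. Let $X$ be their union and let $a_F$ be the indicator of $\mathcal F_0$.

Two such copies that agree exactly on $U\subseteq V(H)$ share precisely the edges corresponding to $H[U]$. Hence
$$\mu=n_0^vq^{-r},\qquad \frac{\Delta}{\mu^2}\le\sum_U n_0^{-|U|}q^{e(H[U])},$$
where $U$ runs over proper subsets of $V(H)$ that span an edge. Each such $U$ satisfies $e(H[U])\le m^+(H)|U|$. So, for any given $C$, the hypotheses with small $c$ yield $\mu\ge Cs/q$ and $\mu^2\ge C\Delta$.

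In the monotone game apply Theorem 2(a). In the strict game apply Lemma 12, Proposition 11 and Lemma 7. ∎

**Proof of Corollary 4.** Let $c'>0$ be small.

(a) If $q\le c'n^{1/m(H)}$, both of Enforcer's conditions in Theorem 3 hold, since $m^+(H)\le m(H)$, $r/v\le m(H)$ and $\rho\le q$. The matching upper bound $f_H^-=O(n^{1/m(H)})$ is proved in [5].

(b) Since $m^+(H)\ge(r-1)/v$, both conditions hold when $s=1$ and $q\le c'n^{1/m^+(H)}$. This proves the bound on $f_H^{\rm mon}$. By (R4), for infinitely many $n$ there is such a $q$ of order $n^{1/m^+(H)}$ with $\rho=1$. This proves the bound on $f_H^+$.

(c) For each edge $e$ choose a densest subgraph of $H-e$, and apply Lemma 6 to all copies of these graphs. If $q\ge n^{1/m^-(H)}/c'$, then $\Phi_0\le1/r$. So before her last move Avoider has no copy of any $H-e$. Her last move adds one edge and cannot create $H$. ∎

## 7. The separation conjecture

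We prove Theorem 5. Write $m=m(H)$, $v=v(H)$ and $r=e(H)$. If $H$ has two vertex-disjoint densest subgraphs, then $m^-(H)=m^+(H)=m$, and Corollary 4 gives the result.

Suppose it does not. The function $J\mapsto m\,v(J)-e(J)$ is nonnegative and modular on subgraphs of $H$. So a nonempty intersection of two densest subgraphs is densest. It follows that the intersection $J_0$ of all densest subgraphs is itself densest. Also $H$ is not a matching, so $m>1/2$.

Fix $B>0$ and put $Q=Bn^{1/m}$. By Corollary 4(a), it suffices to show that for all large $n$ Enforcer wins the strict game for some $q\in(Q,2Q]$.

**Lemma 13.** There is $L=L(H,B)>1$ such that, for large $n$, Enforcer wins the strict $H$-game whenever $Q<q\le2Q$ and $\rho\le q/L$.

*Proof.* Use $M$, $n_0$, $X$ and $\mathcal F_0$ from the proof of Theorem 3, and $p$ from (2). By Proposition 11 and Lemma 7, it suffices to construct a $(\rho,M)$-good scoring.

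Put $\mu_J=n_0^{v(J)}p^{e(J)}=\Theta(n^{v(J)-e(J)/m})$. Then $\mu_{J_0}=O(1)$. There are $\beta,\gamma>0$, depending only on $H$ and $B$, such that for large $n$ every nonempty $J\subseteq H$ has $\mu_J\ge\beta$, and $\mu_J\ge n^\gamma$ unless $J\supseteq J_0$.

The *core* $F^\circ$ of $F\in\mathcal F_0$ is the edge set of the image of $J_0$. We give extra weight to copies whose core Avoider has not completed. Let $\lambda(F)=L$ if $F^\circ\not\subseteq A$, and $\lambda(F)=1$ otherwise. Put
$$\omega=\log n,\qquad a=\frac{\kappa+2}{L\mu_H},\qquad w(F)=a\lambda(F)p^{|F\setminus A|}.$$
We take $L\ge(\kappa+2)/\beta$, so that $a\le1$. The weights are nondecreasing in $A$ because $Lp\le1$ for large $n$.

The penalty $P(\mathcal G)$ is the sum of the following terms.

1. For each pair of distinct $F,G\in\mathcal G$ with the same core: $\ a^2\lambda(F)(\kappa p)^{|(F\cup G)\setminus A|}$.
2. For each pair $F,G\in\mathcal G$ sharing an edge and having different cores: $\ a^2\omega^{r+1}(\omega p)^{|(F\cup G)\setminus A|}$.
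3. For each set $S$ that is the core of some member of $\mathcal G$: $\ \omega^{-r-1}(\omega p)^{|S\setminus A|}$.

*Proof of (G0).* Initially $W=\kappa+2$. The pairs agreeing exactly on $U\subseteq V(H)$ satisfy $\sum p^{|F\cup G|}\le\mu_H^2/\mu_{H[U]}$. So the terms of type 1 total at most
$$2^v\kappa^{2r}(\kappa+2)^2/(L\beta).$$
Fix $L$ large enough to make this at most $1/2$. Pairs of type 2 have $U\not\supseteq V(J_0)$, so they contribute $O(\omega^{3r+1}n^{-\gamma})=o(1)$. The terms of type 3 total at most $\mu_{J_0}/\omega=o(1)$.

*A degree bound.* In a clean state, let $F\in\mathcal G$ and $y\in F\setminus A$. Put $i=|(F^\circ\setminus A)\cup\{y\}|$, so that $w(F)\le\lambda(F)p^i$. Let $G\ne F$ be a member of $\mathcal G$ containing $y$.

- If $G^\circ=F^\circ$, the penalty of the pair is at least $w(F)w(G)/(\lambda(F)p^i)$.
- Otherwise it is at least $\omega^{r+1}w(F)w(G)/(L^2p)$.

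The pair penalties involving $F$ total at most $(r+1)w(F)$. Hence
$$d(y)\le(r+2)\lambda(F)p^i+O(\omega^{-r-1}p).\tag{6}$$

*Proof of (G1).* By (6), all degrees are at most $(r+3)Lp$. There are fewer than $\rho\le q/L$ critical elements, so their degrees total at most $(r+3)pq\le1$.

If $|F\setminus A|\ge2$, then either $\lambda(F)=1$ or we can choose $y\in F\setminus A$ with $i\ge2$. In both cases $F\setminus A$ contains an element of degree at most $(r+3)p$. Thus $2\le W\le1+(r+3)p|R|$, and $|R|\ge Mq$.

*Proof of (G2).* Adding $x$ to $A$ multiplies the weight of each $F\ni x$ by a factor $g_F$. This factor is $1/(Lp)$ if $F^\circ\setminus A=\{x\}$, and $1/p$ otherwise. Let $g$ be the least $g_F$ over members of $\mathcal G$ containing $x$.

A type 1 term involving a set $F\ni x$ is multiplied by $g_F/\kappa$. By cleanness, the type 1 terms of $\mathcal G'$ therefore grow by at most $\frac12\sum_{x\in F\in\mathcal G'}g_Fw(F)$.

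The terms of types 2 and 3 that change are multiplied by $1/(\omega p)$. Before the change, those of each type total at most $(r+1)d(x)$, by cleanness of $\mathcal G$. For type 3, this follows by considering the subfamily of sets whose core contains $x$.

So, for large $n$, the increase in $W-P$ is at least
$$\Big(\frac g2-1\Big)\delta d(x)-\frac{\kappa\, d(x)}{\omega p}\ge\frac{g\,\delta\, d(x)}4.\tag{7}$$
If $g=1/p$, this is at least $\delta D/(4\kappa p)=MqD$.

Otherwise $F^\circ\setminus A=\{x\}$ for some $F\in\mathcal G$. Cleanness and the type 3 term of $F^\circ$ give
$$d(x)\ge\omega^{-r}p/(r+1).$$
Since $x$ is not critical, there is another element $y\in F\setminus A$. Applying (6) with $i=2$ gives
$$D\le\kappa\, d(y)=O(\omega^{-r-1}p).$$
So $d(x)\ge LD$ for large $n$, and (7) is at least $\delta D/(4p)\ge MqD$. ∎

It remains to find a suitable $q$. We have $N=\binom n2\asymp Q^{2m}$ with $2m>1$. Fix an integer $j\ne0$, and apply (R3) to the function $x\mapsto jN/x$ with $k=\lceil2m\rceil\ge2$. Its $k$th derivative has order $Q^{-\tau}$, where $\tau=k+1-2m\in[1,2)$. Since $\tau/(2^k-2)<4/2^k$, we obtain
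$$\sum_{Q<q\le2Q}e^{2\pi ijN/q}=o(Q).$$
By Weyl's criterion, the fractional parts of $N/q$ for $Q<q\le 2Q$ become equidistributed as $n\to\infty$. So for large $n$ one of them lies in $(0,1/L)$. For that $q$ we have $\rho<q/L$, and Lemma 13 completes the proof of Theorem 5. ∎

## 8. Arbitrary rank

We prove Theorem 1(b). The games are finite and have perfect information, so it suffices to beat each fixed deterministic strategy of the opponent with positive probability.

**Avoider.** Suppose $q\ge3(1+\ln N)/p_c$. She gives the elements independent exponential labels of mean $1$, and always takes the free element with the smallest label. By memorylessness, in a move with $f$ free elements the label taken exceeds the previous one by $1/f$ in conditional expectation.

Consecutive values of $f$ differ by at least $q$. So the sum of $1/f$ over moves with $f>q$ is at most $(1+\ln N)/q\le p_c/3$. By Markov's inequality, with probability at least $2/3$ all labels taken in those moves are at most $p_c$. With probability at least $1/2$, the elements with labels at most $p_c$ contain no losing set. So with positive probability she does not lose early.

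This argument works under both sets of rules. Applied to cycles in $K_n$, it recovers the bound $O(n\log n)$ of [7].

**Enforcer.** Suppose $qp_c(1+\ln N)\le1/1200$. Put $z_0=\lceil4p_cN\rceil$. Since $p_cN\ge1/2$, we have $y_0:=z_0/N\le6p_c$. Enforcer secretly chooses a uniformly random $z_0$-set $Z$. A binomial random set of density $p_c$ has more than $z_0$ elements with probability at most $1/4$. So $Z$ contains a losing set with probability at least $1/4$. He tries to make Avoider claim all of $Z$.

To *reveal* an element is to record whether it lies in $Z$. He first reveals the elements of her opening move. At each turn, while $Z$ has a free element, he proceeds as follows.

1. He chooses a uniformly random $b$-set of free elements outside $Z$. These count as revealed and form his tentative move.
2. He computes her reply to the tentative move and reveals its elements one by one. If none lies in $Z$, he adds them to the tentative move and repeats this step. Otherwise he plays the tentative move.

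Let $f$ be the number of unrevealed elements, let $z$ be the number of these that lie in $Z$, and put $y=z/f$. Stop the analysis when $z=0$ or $y\ge10y_0$. Before stopping, $f>z/(10y_0)\ge2qz$, so step 1 is possible.

Given the history, the unrevealed part of $Z$ is a uniformly random $z$-subset of the unrevealed elements. So revealing an element of an actual or computed move of Avoider leaves $y$ unchanged in expectation. Step 1 raises $y$ by
$$\frac{zb}{f(f-b)}\le\frac{2by^2}{z}\le\frac{200\,b\,y_0^2}{z}.$$
Step 1 occurs at most once for each value of $z$. These increases therefore total at most $200by_0^2(1+\ln N)\le y_0$.

The final value of $y$ thus has expectation at most $2y_0$, and it is at least $10y_0$ with probability at most $1/5$. Otherwise Avoider claims all of $Z$, in moves before which more than $q$ elements were free. Since $1/4>1/5$, she loses early with positive probability. ∎

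## 9. What remains open

Corollary 4 does not determine the order of $f_H^{\rm mon}$ when $m^-(H)<m^+(H)$. Even for cliques, it determines the order of $f_H^+$ only along a sequence of $n$; by Theorem 3, the remaining question there is how small the remainder $\rho$ can be. We also do not know whether the logarithm can be removed from Enforcer's side of Theorem 1(b).
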